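\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand*{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bone}{\mathbf{1}}
\newcommand{\boldz}{\mathbf{z}}
\newcommand{\tr}{\intercal}
\newcommand{\forests}{\mathcal{F}}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Tree distance minors from the Cauchy--Binet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 05C05, 05C12, 15A15}

\begin{abstract}
We give a short proof of the formula of Richman, Shokrieh, and Wu
for the principal minors of the distance matrix of a tree with edge lengths.
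We factor the distance matrix through a matrix of signs and apply the
Cauchy--Binet formula once.
The resulting sum is their formula, term by term.
No earlier result on distance matrices or Laplacians is used.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a tree on $n$ vertices, and let $D$ be its
\emph{distance matrix}, whose entry $D_{u,v}$ counts the edges on the path
joining $u$ and $v$.
Graham and Pollak~\cite{GP} found that $\det D=(-1)^{n-1}2^{n-2}(n-1)$,
whatever the shape of the tree.
Richman, Shokrieh, and Wu extended this to every principal submatrix $D[S]$,
with rows and columns indexed by $S\subseteq V$.

\begin{mainthm}[{\cite[Theorem A]{RSW}}]\label{thm:main}
If $S\subseteq V$ has $k\geq 1$ elements, then
\[
  \det D[S]=(-1)^{k-1}2^{k-2}\Big((n-1)\,|\forests_1(G;S)|
  -\sum_{F\in\forests_2(G;S)}(\outdeg(F,*)-2)^2\Big).
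\]
\end{mainthm}

Here $\forests_1(G;S)$ and $\forests_2(G;S)$ consist of the spanning forests,
with $k$ and $k+1$ components respectively, in which no two vertices of $S$
are connected.
The number $\outdeg(F,*)$ counts the edges leaving the component that
misses $S$; see \S\ref{sec:forests}.

\subsection{Trees with edge lengths}
Now give each edge $e$ a length $\alpha_e$, and let $D_{u,v}$ be the total
length of the path joining $u$ and $v$.
For a spanning forest $F$, put $w(F)=\prod_{e\in E\setminus E(F)}\alpha_e$.
The general form of the theorem is as follows.

\begin{mainthm}[{\cite[Theorem B]{RSW}}]\label{thm:w-main}
Let $G$ be a tree with edge lengths $\alpha_e$ and total length
$\sigma=\sum_{e\in E}\alpha_e$.
If $S\subseteq V$ has $k\geq1$ elements, then
\begin{equation}\label{eq:main}
  \det D[S]=(-1)^{k-1}2^{k-2}\Big(\sigma\!\!\sum_{F\in\forests_1(G;S)}\!\!w(F)
  -\!\!\sum_{F\in\forests_2(G;S)}\!\!w(F)\,(\outdeg(F,*)-2)^2\Big).
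\end{equation}
\end{mainthm}

The purpose of this note is to give a short proof of Theorem~\ref{thm:w-main}.
We show that \eqref{eq:main} is a Cauchy--Binet expansion.
Each forest indexes one maximal minor of a matrix with entries $\pm1$.
Up to sign and a common power of $2$, that minor is $1$ for a forest in
$\forests_1(G;S)$ and $\outdeg(F,*)-2$ for a forest in $\forests_2(G;S)$.
The argument treats all $k\geq 1$ at once, and the lengths may be any real
numbers, positive or not.

\subsection{Related work}
We know of two earlier proofs.
The proof in \cite{RSW} defines an equilibrium vector as a sum over forests,
and finds its image under $D[S]$ by a double count relating
$\forests_1(G;S)$ to $\forests_2(G;S)$.
To pass from there to the determinant, it uses the nonsingularity of $D[S]$ for
$k\geq2$, obtained from eigenvalue interlacing and the determinant formula of
Bapat, Kirkland, and Neumann~\cite{BKN}.
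It also uses the cofactor identity of Bapat and Sivasubramanian~\cite{BS} and
the matrix-tree theorem.
None of these steps is needed here.
The two identities from \cite{BKN,BS} instead come out as consequences
(Remark~\ref{rmk:cof}).

Guti\'errez and Lillo~\cite{GL} prove an equivalent form of
Theorem~\ref{thm:main} with sign-reversing involutions and the
Lindstr\"om--Gessel--Viennot lemma, using the path networks of
Briand et al.~\cite{BEGLR}.
They group terms by a spanning forest, discard the forests that connect two
vertices of $S$, and contract the components of the others.
We make the same reduction.
In our setting the discarded terms are determinants with two equal rows, and a
triangular matrix takes the place of the path enumeration.

More recently, Wang~\cite{Wang} has computed principal minors of resistance
matrices of graphs by Kron reduction.
That formula involves a Laplacian pseudoinverse, and refers to \cite{RSW} for
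the expansion over $\forests_2(G;S)$ in the case of a tree.

Our ingredients are classical.
Recording the side of each edge on which a vertex lies embeds a tree in a cube,
an idea that goes back to \cite{GP}.
Distance determinants of subsets of cubes were studied by Graham and
Winkler~\cite{GW}, and through Gram matrices by Doust, Robertson, Stoneham, and
Weston~\cite{DRSW}; see \cite{DW} for weighted cubes.
Our factorization \eqref{eq:factor} is the relation between distances and inner
products when the origin is placed at the center of the cube.
The path matrix in Lemma~\ref{lem:minors} is standard
\cite[Chapter 2]{Bapat}, and the overall plan is that of the textbook proof of
the matrix-tree theorem.
What appears to be new is the observation that these ingredients give
\eqref{eq:main} directly.

\subsection*{Structure of the paper}
Definitions and the factorization of $D$ are in \S\ref{sec:prelim}.
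The theorems are proved in \S\ref{sec:proof}, and \S\ref{sec:example} follows
the proof through an example.

\section{Spanning forests and tree splits}\label{sec:prelim}

We write $\bone$ for an all-ones column vector and $J=\bone\bone^\tr$.
The submatrix of $X$ with rows $S$ and columns $A$ is $X[S,A]$, and
$(\bone\mid X)$ is $X$ with a column of ones placed in front.

\subsection{Spanning forests}\label{sec:forests}
The spanning forests of the tree $G$ are the graphs $F=G\setminus A$ obtained
by deleting a set of edges $A\subseteq E$.
Such a forest has $|A|+1$ components and weight $w(F)=\prod_{e\in A}\alpha_e$.

Suppose the $k$ vertices of $S$ lie in distinct components of $F$.
If $|A|=k-1$, then every component meets $S$, and $F$ is called
\emph{$S$-rooted}.
If $|A|=k$, then exactly one component, the \emph{floating component},
misses $S$, and $F$ is called \emph{$(S,*)$-rooted}.
These two kinds of forest make up $\forests_1(G;S)$ and $\forests_2(G;S)$.
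For the second kind, $\outdeg(F,*)$ is the number of edges of $G$ with exactly
one end in the floating component.

\subsection{Tree splits and sign matrices}
For each edge $e$, label one component of $G\setminus e$ with $+1$ and the
other with $-1$.
Let $X_{v,e}$ be the label of the component containing $v$.
We call the $V\times E$ matrix $X$ a \emph{sign matrix} of $G$.
It is unique up to negating columns.

The product $X_{u,e}X_{v,e}$ is $-1$ if $e$ lies on the path joining $u$ and
$v$, and $+1$ otherwise.
Hence $\sum_e\alpha_eX_{u,e}X_{v,e}=\sigma-2D_{u,v}$, which says that
\begin{equation}\label{eq:factor}
  -2D=(\bone\mid X)
  \begin{pmatrix}-\sigma&0\\0&\diag(\alpha_e)\end{pmatrix}
  (\bone\mid X)^\tr .
\end{equation}

\section{Determinant identities}\label{sec:proof}

We use two facts from linear algebra \cite[\S0.8]{HJ}.
One is $\det(I+\mathbf{x}\mathbf{y}^\tr)=1+\mathbf{y}^\tr\mathbf{x}$ for column
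vectors $\mathbf{x},\mathbf{y}$.
The other is the Cauchy--Binet formula: for a $k\times n$ matrix $Y$,
\[
  \det\big(Y\diag(c_1,\dots,c_n)\,Y^\tr\big)
  =\sum_{|C|=k}(\det Y_C)^2\prod_{j\in C}c_j ,
\]
where $Y_C$ consists of the columns of $Y$ indexed by
$C\subseteq\{1,\dots,n\}$.

\subsection{Minors of a sign matrix}

\begin{lem}\label{lem:minors}
Let $H$ be a tree with $m$ edges, and let $Z$ be a sign matrix of $H$.
\begin{enumerate}[(a)]
\item We have $\det(\bone\mid Z)=\pm2^m$.
\item If $m\geq1$, then deleting the row of a vertex $r$ from $Z$ leaves a
matrix with determinant $\pm2^{m-1}(\deg(r)-2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is trivial for $m=0$, so let $m\geq 1$ and fix a vertex $r$.
We are free to permute the rows and columns of $Z$ and to negate columns.
List the vertices as $r,v_1,\dots,v_m$ in order of their number of edges
from $r$.
List the edges as $e_1,\dots,e_m$, where $e_i$ is the last edge on the path
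from $r$ to $v_i$.
Let $P_{i,j}$ be $1$ if $e_j$ lies on this path, and $0$ otherwise.
Then $P$ is lower triangular with ones on the diagonal, so $\det P=1$.
Choosing the labels so that $r$ always lies on the positive side, we get
\[
  Z=\begin{pmatrix}\bone^\tr\\ J-2P\end{pmatrix}.
\]

(a) Subtract the first column of $(\bone\mid Z)$ from the others, and expand
along the first row.
This gives $\det(-2P)=(-2)^m$.

(b) Let $\boldz$ be the indicator vector of the edges at $r$.
The path from $r$ to $v_i$ uses exactly one such edge, so $P\boldz=\bone$.
Therefore $J-2P=-2P\,(I-\frac12\boldz\bone^\tr)$, and
\[
  \det(J-2P)=(-2)^m\big(1-\tfrac12\deg(r)\big)=(-2)^{m-1}(\deg(r)-2).
  \qedhere
\]
\end{proof}

\subsection{Principal minors of the distance matrix}

\begin{proof}[Proof of Theorem~\ref{thm:w-main}]
Restrict \eqref{eq:factor} to the rows and columns in $S$, and apply the
Cauchy--Binet formula with $Y=(\bone\mid X[S,E])$.
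A set of $k$ columns of $Y$ either includes the first column or does not, so
\begin{equation}\label{eq:expand}
\begin{split}
  (-2)^k\det D[S]
  ={}&-\sigma\sum_{|A|=k-1}w(G\setminus A)\,\big(\det(\bone\mid X[S,A])\big)^2\\
  &+\sum_{|A|=k}w(G\setminus A)\,\big(\det X[S,A]\big)^2 ,
\end{split}
\end{equation}
where $A$ runs over subsets of $E$.

Fix $A$, and put $F=G\setminus A$.
If two vertices of $S$ lie in the same component of $F$, then no edge of $A$
separates them.
Their rows are then equal, and the term vanishes.
We may therefore restrict the first sum to $F\in\forests_1(G;S)$ and the second
to $F\in\forests_2(G;S)$.

For such an $F$, contract each of its components to a point.
This turns $G$ into a tree $H$ with edge set $A$.
An edge of $A$ separates two vertices of $G$ exactly when it separates their
images in $H$.
So taking one row of $X[V,A]$ from each component of $F$ gives a sign matrix
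of $H$.
\begin{itemize}[leftmargin=*]
\item If $F\in\forests_1(G;S)$, then $H$ has $k-1$ edges and $X[S,A]$ is this
whole sign matrix.
By Lemma~\ref{lem:minors}(a), the squared determinant in \eqref{eq:expand} is
$4^{k-1}$.
\item If $F\in\forests_2(G;S)$, then $H$ has $k$ edges and $X[S,A]$ lacks only
the row of the floating component, a vertex of degree $\outdeg(F,*)$ in $H$.
By Lemma~\ref{lem:minors}(b), the squared determinant is
$4^{k-1}(\outdeg(F,*)-2)^2$.
\end{itemize}
Thus \eqref{eq:expand} reads
\[
  (-2)^k\det D[S]=-4^{k-1}\Big(\sigma\!\!\sum_{F\in\forests_1(G;S)}\!\!w(F)
  -\!\!\sum_{F\in\forests_2(G;S)}\!\!w(F)\,(\outdeg(F,*)-2)^2\Big),
\]
and dividing by $(-2)^k$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With unit lengths, $\sigma=n-1$ and every forest in \eqref{eq:main} has
weight $1$.
\end{proof}

\begin{rmk}\label{rmk:cof}
For $S=V$ only the edgeless forest contributes to \eqref{eq:main}, and we
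obtain the formula $\det D=(-1)^{n-1}2^{n-2}\sigma\prod_e\alpha_e$
of \cite{BKN}.

The value of $\sigma$ plays no role after \eqref{eq:factor}, and
\eqref{eq:factor} remains true when $D$ and $\sigma$ are replaced by $D+tJ$ and
$\sigma+2t$.
Hence so does \eqref{eq:main}.
For any square matrix $M$ we have $\det(M+tJ)=\det M+t\cof M$, where
$\cof M=\bone^\tr(\adj M)\bone$ is the sum of the cofactors.
Comparing coefficients of $t$ gives
\[
  \cof D[S]=(-2)^{k-1}\sum_{F\in\forests_1(G;S)}w(F),
\]
which is the identity of \cite{BS} in the form used in \cite{RSW}.
\end{rmk}

\section{An example}\label{sec:example}

Let $G$ be the tree below, with edges named by their lengths, and let
$S=\{1,2,3,4\}$.
We put $r$ on the positive side of every edge, and order the columns of $Y$ as
$\bone,a,b,c,d$.
\[
\begin{tikzpicture}[baseline=-0.5ex,scale=1.1]
  \coordinate (r) at (0,0);
  \coordinate (p1) at (-0.9,0.7);
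  \coordinate (p2) at (-0.9,-0.7);
  \coordinate (p3) at (1.2,0);
  \coordinate (p4) at (2.4,0);
  \draw (r) -- node[above right] {$a$} (p1);
  \draw (r) -- node[below] {$b$} (p2);
  \draw (r) -- node[above] {$c$} (p3) -- node[above] {$d$} (p4);
  \foreach \p in {r,p1,p2,p3,p4} {\fill (\p) circle (1.6pt);}
  \foreach \p in {p1,p2,p3,p4} {\draw (\p) circle (3pt);}
  \node[below=3pt] at (r) {$r$};
  \node[left=3pt] at (p1) {$1$};
  \node[left=3pt] at (p2) {$2$};
  \node[below=3pt] at (p3) {$3$};
  \node[below=3pt] at (p4) {$4$};
\end{tikzpicture}
\qquad\quad
Y=\left(\begin{array}{r|rrrr}
  1&-1&1&1&1\\
  1&1&-1&1&1\\
  1&1&1&-1&1\\
  1&1&1&-1&-1
\end{array}\right).
\]
The matrix $Y$ has five maximal minors.
Omitting column $d$ makes the last two rows equal, because the corresponding
forest connects $3$ to $4$.
Omitting $a$, $b$, or $c$ gives an $S$-rooted forest and a minor $\pm8$.
Omitting $\bone$ gives the edgeless forest, whose floating component $\{r\}$
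has outdegree $3$, and the minor is $-8=(-2)^3(3-2)$.
By \eqref{eq:expand},
\[
  \det D[S]=-4\big((a+b+c+d)(bcd+acd+abd)-abcd\big).
\]
For unit lengths, this says that
\[
  \det\begin{pmatrix}0&2&2&3\\2&0&2&3\\2&2&0&1\\3&3&1&0\end{pmatrix}
  =-4\,(4\cdot3-1)=-44 .
\]

\end{document}
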